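\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Om}{\Omega}
\newcommand{\Dom}{\partial\Omega}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the rate of convergence of the Walk on Spheres Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binder and Braverman determined the expected running time of the Walk on Spheres
algorithm in terms of the thickness of the complement of the domain. We give a short,
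elementary proof of their theorem, including its sharpness. All three upper bounds
come from one estimate at a single scale, and the two nontrivial lower bounds come
from one drift inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The point at which Brownian motion leaves a bounded domain $\Om\subset\RR^d$ is
distributed according to \emph{harmonic measure}, so a method for sampling this
point is a Monte Carlo method for the Dirichlet problem. Muller's \emph{Walk on
Spheres (WoS)} algorithm \cite{Muller} does the sampling by long jumps. Each jump is
comparable to the current distance from $\Dom$, and the walk stops when this
distance falls to a prescribed tolerance $\ve$.

Motoo \cite{Motoo} showed that $O(\log 1/\ve)$ jumps suffice on average in convex
domains, and Mikhailov \cite{Mikhailov} extended this to certain domains with a cone
condition. The general answer is due to Binder and Braverman \cite{BB}. They found
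that the worst-case rate is logarithmic, polylogarithmic or polynomial, according as
the codimension of the complement is less than, equal to or greater than $2$.

Their upper bounds rest on a global energy function, the supremum of the Riesz
potentials of a compact family of measures. To control it they construct measures
that are large at all scales at once, and splice them together by an
``amalgamation'' procedure. A separate probabilistic argument then handles each of
the three regimes. Deaconu and Herrmann \cite{DH} later used the same energy function
for the heat equation. Other arguments are available for convex domains \cite{KOS}
and for the ``defective convex'' domains of \cite{BCLPZ}, but we know of no other
proof of the general theorem.

The proof given here needs no global energy function. We bound the time spent at
distance about $r$ from $\Dom$ by looking at one ball of radius $5r$, and the only
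potential involved is a finite sum of fundamental solutions. Apart from optional
stopping and the mean value property, the one result we quote is the Vitali covering
lemma.

\subsection{The Walk on Spheres algorithm}\label{sec:WoS}

Write $\de(x)=\dist(x,\Dom)$, and fix $\be\in(0,1/2]$. A \emph{WoS process} in $\Om$
starts at a point $X_0\in\Om$ and moves by the rule
$$
X_{t+1}=X_t+\rho_t\gamma_t,\qquad \be\,\de(X_t)\le\rho_t\le(1-\be)\,\de(X_t).
$$
The radius $\rho_t$ may depend on the past in any way. The direction $\gamma_t$ is
uniform on the unit sphere, and independent of $\rho_t$ and of the past. The running
time is
$$
T=T_\ve=\min\{t:\ \de(X_t)\le\ve\}.
$$
After renaming $\be$, this includes the algorithm of \cite{BB}, which jumps half of a
multiplicative estimate of $\de(X_t)$. It also includes jumps by any fixed proper
fraction of $\de(X_t)$. Stopping at $\de(X_t)<\ve$ instead would change nothing
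below, as that time lies between $T_\ve$ and $T_{\ve/2}$.

We record three basic facts. Assume that $\de(X_0)>\ve$, since otherwise $T=0$.
First, $\de$ is $1$-Lipschitz, so
\begin{equation}\label{eq:lip}
\de\ge\be\,\de(X_t)\quad\text{on }\overline{B(X_t,\rho_t)}.
\end{equation}
In particular $\de(X_t)>\be\ve$ for all $t\le T$, and the stopped walk stays in a
compact subset of $\Om$. Second, $|X_t-X_0|^2-\sum_{j<t}\rho_j^2$ is a martingale.
Stopping it at $\min(T,k)$ and letting $k\to\infty$ shows that $\EE T<\infty$, and in
the same way
\begin{equation}\label{eq:square}
\EE\sum_{t<\tau}\rho_t^2=\EE|X_\tau-X_0|^2\qquad\text{for every stopping time }\tau\le T.
\end{equation}
Third, if $h$ is harmonic in $\Om$, the mean value property gives
\begin{equation}\label{eq:harm}
\EE\, h(X_\tau)=h(X_0)\qquad\text{for every stopping time }\tau\le T.
\end{equation}

\subsection{Results}

Balls are open. The $s$-dimensional \emph{Hausdorff content} $H^s(K)$ is the infimum
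of $\sum_j u_j^s$ over all covers of $K$ by balls $B(z_j,u_j)$. Throughout,
$0\le\al\le d$ and $s=d-\al$.

\begin{definition}[\cite{BB}]\label{def:thick}
A domain $\Om\subset\RR^d$ is \emph{$\al$-thick}, with \emph{thickness} $C>0$, if
$$
H^{s}(B(x,r)\setminus\Om)\ge Cr^{s}\qquad\text{for all }x\in\Dom\text{ and }0<r<1.
$$
\end{definition}

For instance, every domain is $d$-thick. A bounded domain is $(d-1)$-thick if its
complement is connected, and $0$-thick if it satisfies a uniform exterior cone
condition.

\begin{theorem}[Binder and Braverman \cite{BB}]\label{thm:main}
Let $\Om\subset\RR^d$ be an $\al$-thick domain with thickness $C$, contained in a
ball of radius $D\ge1$, and let $0<\ve\le1/2$. From any starting point, the expected
running time of a WoS process in $\Om$ is bounded as follows:
\begin{equation}\label{table:main}
\text{
\begin{tabular}{|l|c|}
\hline
 & $\EE T_\ve$ \\
\hline\hline
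$\al<2$ & $O\bigl(\log 1/\ve\bigr)$ \\
\hline
$\al=2$ & $O\bigl(\log^2 1/\ve\bigr)$ \\
\hline
$\al>2$ & $O\bigl((1/\ve)^{2-4/\al}\bigr)$ \\
\hline
\end{tabular}}
\end{equation}
The implied constants depend only on $d$, $\al$, $C$, $\be$ and $D$.

These rates are sharp. For every $d$ and $\al$, and all large $n$, there are
$\al$-thick domains $\Om_n\subset B(0,1)$, with thickness independent of $n$, and
points $x_n\in\Om_n$ with the following property. For $\ve=1/n$, every WoS process
in $\Om_n$ started at $x_n$ has $\EE T_\ve$ of the order shown in \eqref{table:main}.
\end{theorem}

The proof in \cite{BB} is carried out with the normalization $D=1$. Some such
normalization is necessary, since by \eqref{eq:lip} the walk from the center of a ball
of radius $D$ takes at least a constant times $\log(D/\ve)$ steps. The examples of
thick domains listed above give the following consequences, also from \cite{BB}.

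\begin{corollary}
In any bounded domain, $\EE T_\ve=O(\log^2 1/\ve)$ if $d=2$, and
$\EE T_\ve=O((1/\ve)^{2-4/d})$ if $d\ge3$. When the complement is connected, the
bound improves to $O(\log1/\ve)$ if $d=2$, to $O(\log^21/\ve)$ if $d=3$, and to
$O((1/\ve)^{2-4/(d-1)})$ if $d\ge4$.
\end{corollary}

Several of our ingredients come from \cite{BB}. There the case $\al>2$ is treated by
dividing $\Om$ into dyadic layers, estimating the chance that a visit to a layer is
the last one, and counting the long jumps by \eqref{eq:square}. Our observation is
that the first estimate can be localized to one ball, and that the scheme then gives
the sharp bound for every $\al$. The local estimate uses the classical method of
bounding harmonic measure below by the potential of a Frostman measure, as in
Bourgain \cite[Lemma~1]{Bourgain}. Our examples are periodic versions of the
perforated domains of \cite{BB}. Their analysis is shorter because we never have to
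decide on which part of the boundary the walk stops.

Section \ref{sec:upper} derives the upper bounds from the local estimate, which is
proved in Section \ref{sec:estimates}. Section \ref{sec:lower} contains the examples.
We write $a\lesssim b$ if $a/b$ is bounded by a constant depending only on the
parameters listed in Theorem \ref{thm:main}, and $a\asymp b$ if also $b\lesssim a$.

\section{Upper bounds: visits to layers}\label{sec:upper}

Dividing all lengths by $D$ replaces $\ve$ by $\ve/D$ and leaves a domain of
thickness at least $CD^{-s}$. So in this section and the next we assume that
$\Om\subset B(0,1)$. By monotonicity, the inequality of Definition \ref{def:thick}
holds for $r=1$ too.

\subsection{The number of visits to one layer}

For $u\ge1$ put
$$
\Phi(u)=\begin{cases}1,&\al<2,\\ \log 2u,&\al=2,\\ u^{\al-2},&\al>2.\end{cases}
$$
Thickness enters only through the following lemma, which bounds the chance that the
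walk stops near its starting point.

\begin{lemma}\label{lem:hit}
Suppose that $\ve<\de(X_0)\le r\le1$. Let $\tau$ be the first time $t$ at which
either $t=T$ or $|X_t-X_0|\ge5r$. Then
$$
\PP[\tau=T]\gtrsim 1/\Phi(r/\ve).
$$
\end{lemma}

The proof is in Section \ref{sec:estimates}. For $\ve<r\le1$, let $N_r$ be the number
of times $t<T$ at which $X_t$ lies in the \emph{layer}
$$
L_r=\{x\in\Om:\ \max(r/2,\ve)<\de(x)\le r\}.
$$

\begin{lemma}\label{lem:layer}
Every WoS process in $\Om$ satisfies
$\EE N_r\lesssim\min\bigl(r^{-2},\,\Phi(r/\ve)\bigr)$.
\end{lemma}

\begin{proof}
A jump from $L_r$ has length at least $\be r/2$. So by \eqref{eq:square}, for any
stopping time $\tau\le T$,
\begin{equation}\label{eq:visits}
\EE\,\#\{t<\tau:\ X_t\in L_r\}\le\frac{4}{\be^2r^2}\,\EE|X_\tau-X_0|^2.
\end{equation}
Let $M$ be the supremum of $\EE N_r$ over all WoS processes in $\Om$, that is, over
all starting points and all rules for the radii. Taking $\tau=T$ gives
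$M\le16/(\be r)^2$. This is the first bound, and it shows that $M$ is finite.

Conditioned on the past up to a stopping time, the rest of the walk is again a WoS
process. By restarting at the first visit to $L_r$, we may therefore compute $M$
using only walks with $X_0\in L_r$. For such a walk, take $\tau$ as in Lemma
\ref{lem:hit}. Before time $\tau$ we have $|X_t-X_0|<5r$, hence
$\rho_t\le\de(X_t)<6r$. Thus $|X_\tau-X_0|<11r$, and by \eqref{eq:visits} the expected
number of visits before $\tau$ is at most $484/\be^2$. Further visits occur only if
$\tau<T$, and then their conditional expectation is at most $M$. With
$p\asymp1/\Phi(r/\ve)$ the lower bound from Lemma \ref{lem:hit}, we get
$$
M\le 484/\be^2+(1-p)M.
$$
Hence $M\le484/(\be^2p)\lesssim\Phi(r/\ve)$.
\end{proof}

\subsection{Logarithmic, polylogarithmic and polynomial convergence}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
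Let $r$ run over those of the numbers $1,1/2,1/4,\dots$ that exceed $\ve$. The layers
$L_r$ partition $\{x\in\Om:\de(x)>\ve\}$, so
$$
\EE T=\sum_r\EE N_r\lesssim\sum_r\min\bigl(r^{-2},\,\Phi(r/\ve)\bigr).
$$
The sum has $O(\log1/\ve)$ terms. Each is at most $1$ if $\al<2$, and at most
$\log(2/\ve)$ if $\al=2$. This gives the first two rows of \eqref{table:main}.

If $\al>2$, then $r^{-2}$ and $(r/\ve)^{\al-2}$ are equal at $r_*=\ve^{1-2/\al}$. Use
the first for $r\ge r_*$ and the second for $r<r_*$. Both series are geometric, so
$\EE T\lesssim r_*^{-2}=(1/\ve)^{2-4/\al}$.
\end{proof}

\section{Termination near the boundary}\label{sec:estimates}

\subsection{Construction of an auxiliary measure}

Because the walk never comes within $\be\ve$ of the boundary, we need Frostman's lemma
only down to that scale. This discrete form is known; see F\"assler and Orponen
\cite[Proposition~A.1]{FO}. We include a proof. It uses the Vitali covering lemma
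\cite[Theorem~1.2]{Heinonen}: any family of balls with bounded radii has a disjoint
subfamily whose concentric $5$-fold enlargements cover the union of the family.

\begin{lemma}\label{lem:frostman}
Let $K\subset\RR^d$ be bounded, with $H^s(K)>0$, and let $\eta>0$. There is a
probability measure $\mu$ on a finite subset of $K$ such that
$$
\mu(B(z,u))\le\frac{2\cdot5^s\,u^s}{H^s(K)}\qquad\text{for all }z\in\RR^d
\text{ and }u\ge\eta.
$$
\end{lemma}

\begin{proof}
If $s=0$, then $H^s(K)=1$ and a point mass will do. Let $s>0$, and consider the sets
$P\subset K$ satisfying
\begin{equation}\label{eq:sparse}
\#(P\cap B(z,u))\le(u/\eta)^s\qquad\text{for all }z\in\RR^d\text{ and }u\ge\eta.
\end{equation}
Singletons qualify, and $\#P$ is bounded because $K$ is bounded. Choose $P$ with
$\#P$ maximal, and call a ball $B$ of radius $u$ \emph{full} if
$(u/\eta)^s\le2\,\#(P\cap B)$.

Every $w\in K$ lies in a full ball. If $w\in P$, take $B(w,\eta)$. If not, then
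$P\cup\{w\}$ violates \eqref{eq:sparse} in some ball $B\ni w$ of radius $u\ge\eta$.
Thus $1\le(u/\eta)^s<\#(P\cap B)+1$. It follows that $\#(P\cap B)\ge1$, and then that
$B$ is full.

Full balls have bounded radii. So there are disjoint full balls $B_j$, of radii
$u_j$, whose $5$-fold enlargements cover $K$, and
$$
H^s(K)\le\sum_j(5u_j)^s\le2\,(5\eta)^s\sum_j\#(P\cap B_j)\le2\,(5\eta)^s\,\#P.
$$
By this and \eqref{eq:sparse}, the uniform measure on $P$ is as required.
\end{proof}

\subsection{Estimating the probability of termination}

\begin{proof}[Proof of Lemma \ref{lem:hit}]
Let $x$ be a point of $\Dom$ nearest to $X_0$, and let $K=B(x,r)\setminus\Om$. Then
$K\subset B(X_0,2r)$ and $H^s(K)\ge Cr^s$. Take $\mu$ from Lemma \ref{lem:frostman}
with $\eta=\be\ve$, and define
$$
h(z)=\int g\Bigl(\frac{|z-w|}{r}\Bigr)\,d\mu(w),\qquad\text{where}\quad
g(u)=\int_u^3v^{1-d}\,dv.
$$
The function $g(|\cdot|)$ is harmonic off the origin, so $h$ is harmonic in $\Om$.
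Also $g$ is decreasing and $g(3)=0$. Therefore
$$
h(X_0)\ge g(2)>0,\qquad\text{and}\qquad h(z)\le0\quad\text{when }|z-X_0|\ge5r.
$$
Now let $z\in\Om$ have $\de(z)>\be\ve$, as $X_\tau$ does. Then $\mu(B(z,vr))$
vanishes for $vr\le\be\ve$, and is $\lesssim v^{s}$ for larger $v$. Discarding the
negative values of $g$ and exchanging the integrals, we find
$$
h(z)\le\int_0^3\mu(B(z,vr))\,v^{1-d}\,dv\lesssim\int_{\be\ve/r}^3v^{1-\al}\,dv
\lesssim\Phi(r/\ve).
$$
On the event $\tau<T$ we have $h(X_\tau)\le0$. So by \eqref{eq:harm},
\[
g(2)\le h(X_0)=\EE\,h(X_\tau)\lesssim\Phi(r/\ve)\,\PP[\tau=T].\qedhere
\]
\end{proof}

\section{Lower bounds: examples}\label{sec:lower}

In this section the implied constants depend only on $d$, $\al$ and $\be$.

\subsection{The case $\al<2$}\label{sec:ball}

A ball of radius $a$ has content at least $a^s$. Indeed, if it is covered by balls of
radii $u_j\le a$, comparing volumes gives
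$\sum(u_j/a)^s\ge\sum(u_j/a)^d\ge1$. If $|x|=R$, then $B(x,r)\setminus B(0,R)$
contains a ball of radius $r/2$, and so
\begin{equation}\label{eq:ball}
H^s(B(x,r)\setminus B(0,R))\ge(r/2)^s\qquad\text{for all }r>0.
\end{equation}
Thus the unit ball is $\al$-thick. By \eqref{eq:lip}, a walk from its center has
$\de(X_t)\ge\be^t$, so $T\gtrsim\log1/\ve$.

\subsection{The case $\al\ge2$: construction of the domains}

Now $0\le s\le d-2$. We shall remove a periodic $s$-dimensional set from a large
ball. To stop, the walk must then either cross the ball in steps of bounded length,
or come very close to the removed set. We will show that both are slow.

We start from a standard Cantor set $Q\subset[0,1]^{d-2}\times\{(0,0)\}$ and a
probability measure $\mu$ on it. If $s=0$, let $Q=\{0\}$. If $s>0$, put
$\lambda=2^{-(d-2)/s}\le1/2$. Replace the cube $[0,1]^{d-2}$ by its $2^{d-2}$ corner
subcubes of side $\lambda$, share the mass equally among them, and iterate. The cubes
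of generation $k$ have side $\lambda^k$, mass $\lambda^{ks}$ and disjoint interiors.
Hence, for $u\le1$, we have $\mu(B(x,u))\lesssim u^s$ for all $x$, and
$\mu(B(x,u))\asymp u^s$ for $x\in Q$.

Let $S=Q+\ZZ^d$, and let $\nu$ be the sum of all integer translates of $\mu$. The set
$S$ is closed and lies in $\RR^{d-2}\times\ZZ^2$; it equals $\RR^{d-2}\times\ZZ^2$
when $\al=2$. A ball of radius $u\ge1$ centered on $S$ has $\nu$-mass $\asymp u^d$, by
periodicity. Thus for all $u>0$,
\begin{equation}\label{eq:nu}
\nu(B(x,u))\lesssim u^s\max(1,u)^\al\quad\text{for }x\in\RR^d,
\qquad\text{with $\asymp$ for }x\in S.
\end{equation}
For $R\ge1$ define
$$
G_R=B(0,R)\setminus S.
$$

\begin{claim}\label{cl:thick}
The set $R^{-1}G_R\subset B(0,1)$ is an $\al$-thick domain, with thickness
independent of $R$.
\end{claim}

\begin{proof}
Removing $\RR^{d-2}\times\ZZ^2$ from $B(0,R)$ removes finitely many affine subspaces
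of codimension $2$. What remains is connected and dense in the open set $G_R$, so
$G_R$ is a domain.

It is enough to prove that $H^s(B(x,r)\setminus G_R)\gtrsim r^s$ for all
$x\in\partial G_R$ and \emph{all} $r>0$, since this property is invariant under
dilation. If $|x|=R$, it follows from \eqref{eq:ball}. Otherwise $x\in S$. Cover
$B(x,r)\cap S$ by balls $B_j$ of radii $u_j$; we may assume that every $u_j\le r$. By
\eqref{eq:nu},
$$
r^s\max(1,r)^\al\lesssim\nu(B(x,r))\le\sum_j\nu(B_j)\lesssim\max(1,r)^\al\sum_ju_j^s,
$$
so $\sum_j u_j^s\gtrsim r^s$.
\end{proof}

\subsection{The case $\al\ge2$: proof of the lower bound}

Write $\de_S(z)=\dist(z,S)$, and note that $\de_S\le\sqrt d$ everywhere. For
$0<u\le1/8$, let $\Psi(u)=\log^2u$ if $\al=2$, and $\Psi(u)=u^{2-\al}$ if $\al>2$. In
both cases $\Psi$ is decreasing.

\begin{claim}\label{cl:test}
There is a smooth function $f\ge0$ on $\RR^d\setminus S$ such that
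$\Delta f\lesssim\de_S^{-2}$ everywhere, and $f\gtrsim\Psi(\de_S)$ where
$\de_S\le1/8$.
\end{claim}

\begin{proof}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/4]$ and $0$
on $[1/3,\infty)$.

If $\al=2$, take $f=\chi(\de_S)\log^2\de_S$. Where $\de_S<1/2$, the function $\de_S$ is
locally the distance from $(z_{d-1},z_d)$ to a fixed point of $\ZZ^2$. So $f$ is
smooth, $\Delta f=2\de_S^{-2}$ where $\de_S<1/4$, and $\Delta f$ is bounded elsewhere.

If $\al>2$, take
$$
f(z)=\int\chi(|z-w|)\,|z-w|^{2-d}\,d\nu(w).
$$
The integrand is harmonic in $z$ for $0<|z-w|<1/4$ and vanishes for $|z-w|\ge1/3$. In
between, its Laplacian is bounded. Hence $|\Delta f(z)|\lesssim\nu(B(z,1))\lesssim1$.
If $u=\de_S(z)\le1/8$ and $x\in S$ is nearest to $z$, then
$B(x,u)\subset B(z,2u)$, and \eqref{eq:nu} gives
$f(z)\ge(2u)^{2-d}\,\nu(B(x,u))\gtrsim u^{2-\al}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main} for $\al\ge2$]
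Let $\ve=1/n$, and set
$$
R=\ve^{-1/2}\quad\text{if }\al=2,\qquad\qquad R=\ve^{2/\al-1}\quad\text{if }\al>2.
$$
Then $R\to\infty$ and $R\ve\to0$ as $n\to\infty$. Take $\Om_n=R^{-1}G_R$ and
$x_n=R^{-1}z_0$, where $z_0=(1/2,\dots,1/2)$. After dilation, we have a WoS process
$X_t$ in $G_R$ that starts at $z_0$ and has tolerance $R\ve$. The distance to the
boundary is now $\de(z)=\min(R-|z|,\de_S(z))$. For large $n$ we have $R\ve\le1/8$ and
$\de(z_0)\ge1/2$.

Consider $F(z)=|z|^2+f(z)$. As $\de_S$ is bounded, $\Delta F\lesssim\de_S^{-2}$. On
$\overline{B(X_t,\rho_t)}$ we have $\de_S\ge\de\ge\be\rho_t$ by \eqref{eq:lip}. So
$\Delta F\le A\rho_t^{-2}$ there, for a constant $A=A(d,\al,\be)$. In other words,
$F(z)-A|z-X_t|^2/(2d\rho_t^2)$ is superharmonic in this ball. Comparing its mean over
the sphere with its value at the center, we see that the conditional expectation of
$F(X_{t+1})-F(X_t)$ is at most $A/(2d)$. Since $F$ is bounded along the stopped walk,
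optional stopping gives
\begin{equation}\label{eq:drift}
\EE F(X_T)\le F(z_0)+\frac{A}{2d}\,\EE T.
\end{equation}
At time $T$, either $|X_T|\ge R-R\ve\ge R/2$ or $\de_S(X_T)\le R\ve$. In both cases
$$
F(X_T)\gtrsim\min\bigl(R^2,\,\Psi(R\ve)\bigr).
$$
If $\al=2$, this minimum is $\frac14\log^2(1/\ve)$. If $\al>2$, both of its terms equal
$(1/\ve)^{2-4/\al}$. Since $F(z_0)$ does not depend on $n$, \eqref{eq:drift} gives the
required lower bound for all large $n$. The matching upper bound follows from Claim
\ref{cl:thick} and the first part of the theorem.
\end{proof}

\begin{thebibliography}{BCLPZ22}

\bibitem[BB12]{BB}
I.~Binder and M.~Braverman,
\emph{The rate of convergence of the Walk on Spheres algorithm},
Geom. Funct. Anal. \textbf{22} (2012), 558--587; arXiv:0810.3343.

\bibitem[BCLPZ22]{BCLPZ}
L.~Beznea, I.~C\^{\i}mpean, O.~Lupa\c{s}cu-Stamate, I.~Popescu and A.~Zarnescu,
\emph{From Monte Carlo to neural networks approximations of boundary value problems},
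arXiv:2209.01432.

\bibitem[Bou87]{Bourgain}
J.~Bourgain,
\emph{On the Hausdorff dimension of harmonic measure in higher dimension},
Invent. Math. \textbf{87} (1987), 477--483.

\bibitem[DH16]{DH}
M.~Deaconu and S.~Herrmann,
\emph{Initial-boundary value problem for the heat equation -- a stochastic algorithm},
arXiv:1610.03963.

\bibitem[FO14]{FO}
K.~F\"assler and T.~Orponen,
\emph{On restricted families of projections in $\RR^3$},
Proc. Lond. Math. Soc. \textbf{109} (2014), 353--381; arXiv:1302.6550.

\bibitem[Hei01]{Heinonen}
J.~Heinonen,
\emph{Lectures on Analysis on Metric Spaces},
Springer, New York, 2001.

\bibitem[KOS18]{KOS}
A.~E.~Kyprianou, A.~Osojnik and T.~Shardlow,
\emph{Unbiased `walk-on-spheres' Monte Carlo methods for the fractional Laplacian},
IMA J. Numer. Anal. \textbf{38} (2018), 1550--1578; arXiv:1609.03127.

\bibitem[Mik79]{Mikhailov}
G.~A.~Mikhailov,
\emph{Estimation of the difficulty of simulating the process of ``random walk on
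spheres'' for some types of regions},
USSR Comput. Math. Math. Phys. \textbf{19} (1979), 247--254.

\bibitem[Mot59]{Motoo}
M.~Motoo,
\emph{Some evaluations for continuous Monte Carlo method by using Brownian hitting
process},
Ann. Inst. Statist. Math. \textbf{11} (1959), 49--54.

\bibitem[Mul56]{Muller}
M.~E.~Muller,
\emph{Some continuous Monte Carlo methods for the Dirichlet problem},
Ann. Math. Statist. \textbf{27} (1956), 569--589.

\end{thebibliography}

\end{document}
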